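\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\RR}{{\mathcal R}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\Exp}{{\mathbb E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{On the Capacity of Gaussian Interference Channels with Partially Degraded Message Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the Gaussian interference channel is known when one transmitter causes weak interference and knows the whole message of the other. We study the case in which it knows only a function of that message, of rate at most $C$. Its own receiver is assumed to be either free of interference or strongly interfered. We determine the entire capacity region, for every value of $C$, whenever the signal-to-interference-plus-noise ratio at the other receiver is at least $3.93$. We also determine it whenever the interference there is no stronger than the signal and $C$ exceeds an explicit threshold. For all powers and all $C$, we find the sum capacity exactly and the region to within $0.13$ bit.
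\end{abstract}

\section{Introduction}

In the interference channel (IFC) with degraded message sets, or cognitive channel \cite{DMT}, transmitter~1 knows both messages. Wu, Vishwanath and Arapostathis \cite{WVA}, and independently Jovi\v{c}i\'c and Viswanath \cite{JV}, found the Gaussian capacity region when transmitter~1 causes weak interference. The first problem left open in \cite{WVA} is to give transmitter~1 only a lossy function of the second message. The motivation was that such a model would lead from the solved cognitive channel to the unsolved non-cooperative one.

Partial knowledge has since been studied in several forms. Chung, Sridharan, Vishwanath and Hwang \cite{CSVH} gave an outer bound for weak interference and showed that portions of it are achievable for some mixed-interference channels. The model is also a one-way case of conferencing encoders. For these, capacity is known to within a constant number of bits, by Bagheri, Motahari and Khandani \cite{BMK} for the Z-channel and by Wang and Tse \cite{WT} in general. The exact results of Mari\'c, Yates and Kramer \cite{MYK} concern strong interference.

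An exact result for weak interference meets the following difficulty. Given the shared information, the two inputs are independent, so the converse has to deal with a non-cooperative IFC. The natural Gaussian extremal inequality for that channel, conjectured by Costa, Nair, Ng and Wang \cite{CNNW}, was disproved by Liu \cite{Liu}.

In this paper we find the capacity region for every rate $C$ of shared information, provided that receiver~2 has a signal-to-interference-plus-noise ratio (SINR) of about $6$~dB or more. The converse has two ingredients. The first is an exchange argument. If a code obtains more private rate than Gaussian signals of the same power would, then a Gaussian scheme can match it by moving power between the private and the coherent layers. When transmitter~2 has the larger coherent power at receiver~2, this move also improves the beamforming gain. The second ingredient is an entropy inequality which limits how much power has to be moved. Unless $C$ is small, the first ingredient suffices on its own.

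Section~\ref{sec:prelim} defines the model and lists the published facts that we use. Section~\ref{sec:main} states the results, and Section~\ref{sec:num} evaluates them in an example. Section~\ref{sec:proof} contains the proofs. Section~\ref{sec:conclude} says which cases remain open.

\section{Notations and Preliminaries}\label{sec:prelim}

\subsection{Channel model and definitions}
Logarithms are natural and rates are in nats unless bits are indicated. We write $\gamma(x)=\frac12\log(1+x)$ and $x^+=\max\{x,0\}$. The channel is
\begin{equation}
Y_1=X_1+aX_2+Z_1,\qquad Y_2=bX_1+X_2+Z_2,
\end{equation}
with standard Gaussian noises and average power constraints $P_1,P_2>0$. The messages $W_1,W_2$ are independent and uniform, and receiver $i$ wants $W_i$.

A code of length $n$ with \emph{cognition rate} $C\in[0,\infty]$ consists of a function $T=g(W_2)$ with at most $e^{nC}$ values, encoders $X_1^n(W_1,T)$ and $X_2^n(W_2)$, and two decoders. The function $g$ is arbitrary. The capacity region under vanishing average error probability is denoted by $\CC(C)$.

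Throughout the paper we assume
\begin{equation}\label{eq:standing}
0<|b|<1,\qquad\text{and}\qquad a=0\ \text{ or }\ a^2\ge\frac{1+P_1}{1+b^2P_1}.
\end{equation}
This includes the weak Z-channel, and every channel with $0<|b|<1$ and $|ab|\ge1$. Changing the signs of $X_1$ and $Y_1$ if necessary, we take $b>0$. We put
\begin{equation}
\Delta=1-b^2,\qquad \Sigma=1+b^2P_1+P_2,\qquad
\sigma(K,L)=\Sigma+2b\sqrt{(P_1-K)(P_2-L)} .
\end{equation}

\subsection{The two extreme cases}
For $C=\infty$ the capacity region is the union over $A\in[0,P_1]$ of \cite{WVA,JV}
\begin{equation}\label{eq:full}
R_1\le\gamma(A),\qquad R_2\le\frac12\log\frac{\sigma(A,0)}{1+b^2A}.
\end{equation}
For $C=0$ and $a=0$ we have the Gaussian Z-interference channel. Its corner points are known \cite{Sato,CostaIC,PW}, and recent outer bounds are in \cite{GN}. With Gaussian inputs, the Han--Kobayashi scheme \cite{HK} can be improved by varying the powers over time \cite{Noiseberg}. A formula with constant powers therefore cannot hold for all parameters.

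\subsection{Facts about Gaussian smoothing}
The entropy power of a vector $V\in\mathbb R^n$ given $T$ is $N(V|T)=e^{2h(V|T)/n}/(2\pi e)$. The \emph{score} of a density $p$ is $-\nabla\log p$, and the Fisher information $J$ is its mean squared norm. Let $(G_\tau)_{\tau\ge0}$ be a standard Brownian motion in $\mathbb R^n$, independent of everything else. For $V$ with finite second moment we use the following.
\begin{itemize}
\item[(F1)] $N(V+G_\tau|T)\ge N(V|T)+\tau$. This is the conditional entropy power inequality \cite{EK}.
\item[(F2)] $N(V+G_\tau)$ is concave in $\tau\ge0$ \cite{CostaEPI}.
\item[(F3)] For $\tau\ge1$, the score $\xi$ of $S=V+G_\tau$ grows at most linearly \cite{PW}, and $\xi(S)=\Exp[G_\tau|S]/\tau$. Moreover $\partial_\tau h(S)=J(S)/2\le n/2$ and $\partial_\tau J(S)=-\Exp\|\nabla\xi(S)\|_F^2$ \cite{Villani}. Since $\nabla\xi(S)=I/\tau-\Cov(G_\tau|S)/\tau^2$, the last derivative is bounded by a constant depending only on $n$.
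\item[(F4)] For $\tau>0$, $h(V+G_\tau)$ is continuous along weakly convergent sequences of laws of $V$ with bounded second moments \cite{GengNair}.
\end{itemize}

\section{Main results}\label{sec:main}
Define $\RR(C)$ as the set of nonnegative pairs satisfying
\begin{equation}\label{eq:region}
\begin{split}
R_1&\le\gamma(A)+\gamma\Bigl(\frac{b^2B}{1+b^2A+L}\Bigr),\\
R_2&\le\gamma\Bigl(\frac{L}{1+b^2A}\Bigr)
+\min\Bigl\{C,\ \frac12\log\frac{\sigma(A+B,L)}{1+b^2(A+B)+L}\Bigr\}
\end{split}
\end{equation}
for some $A,B,L\ge0$ with $A+B\le P_1$ and $L\le P_2$. Here $A$ and $L$ are the private powers, and $B$ is the power of a part of $W_1$ that both receivers decode. All remaining power carries $T$ coherently.

\begin{thm}\label{thm:inner}
$\RR(C)\subset\CC(C)$.
\end{thm}

The scheme combines rate splitting \cite{HK} with dirty paper coding \cite{CostaDPC}; see Section~\ref{sec:pinner}. Our contribution lies in the converses.

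For $z>0$ let $s_0(z)$ be the positive solution $s$ of
\begin{equation}\label{eq:threshold}
\Bigl(1+\frac1s\Bigr)\log(1+s)=1+z\log\Bigl(1+\frac1z\Bigr).
\end{equation}
The left side increases from $1$ to $\infty$ and the right side from $1$ to $2$. Thus $s_0$ increases continuously from $0$ to $s_*=3.9215\ldots$

\begin{thm}\label{thm:allC}
Suppose that
\begin{equation}\label{eq:cond}
\frac{P_2}{1+b^2P_1}\ \ge\ \max\Bigl\{1,\ s_0\Bigl(\frac{b^2(1+P_1)}{1-b^2}\Bigr)\Bigr\},
\end{equation}
which holds in particular if $P_2\ge3.93\,(1+b^2P_1)$. Then $\CC(C)=\RR(C)$ for every $C\in[0,\infty]$.
\end{thm}

Under \eqref{eq:cond}, one formula therefore describes the whole passage from the non-cooperative channel to the region \eqref{eq:full}. The proof is in Section~\ref{sec:pallC}.

The next theorem trades the SINR condition for a condition on $C$. It also gives an exact piece of the boundary for all powers, as soon as $C>0$.

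\begin{thm}\label{thm:enough}
Let $\bar q=\min\{P_2,\frac12\Sigma\tanh C\}$. Every pair in $\CC(C)$ with $R_1\ge\gamma\bigl((P_1-\bar q/b^2)^+\bigr)$ satisfies \eqref{eq:region} with $B=0$. In particular, $\CC(C)=\RR(C)$ if
\begin{equation}\label{eq:cond2}
b^2P_1\le P_2\qquad\text{and}\qquad C\ge\gamma\Bigl(\frac{4b^2P_1}{1+P_2-b^2P_1}\Bigr).
\end{equation}
\end{thm}

This is proved in Section~\ref{sec:penough}. Without any condition on the powers or on $C$, we have the following, proved in Section~\ref{sec:pgap}.

\begin{thm}\label{thm:gap}
For every $(R_1,R_2)\in\CC(C)$ there is $\delta\in[0,0.09]$ such that $(R_1+\delta,R_2-\delta)$ satisfies \eqref{eq:region}. Thus $\RR(C)$ is within $0.13$ bit of capacity in $R_2$, with no loss in $R_1$. It attains the maximum of $\mu R_1+R_2$ over $\CC(C)$ for every $\mu\ge1$.
\end{thm}

For fixed $A+B$ and $L$, the sum of the two bounds in \eqref{eq:region} increases with $A$. This gives the following.

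\begin{cor}
For all powers and all $C$, the sum capacity is
\[
\max_{0\le A\le P_1,\ 0\le L\le P_2}\Bigl[\gamma(A)-\gamma(b^2A)
+\min\bigl\{C+\gamma(b^2A+L),\ \tfrac12\log\sigma(A,L)\bigr\}\Bigr].
\]
\end{cor}

Theorem~\ref{thm:allC} and the bound on $\delta$ use an entropy inequality. We know of no published proof of it and give a complete one in Section~\ref{sec:pineq}.

\begin{lem}\label{lem:ineq}
Let $V,X$ be independent vectors in $\mathbb R^n$ with finite second moments and $h(V)>-\infty$. For $u,\omega>0$,
\begin{multline}\label{eq:ineq}
\frac2n\bigl[h(V)-(1+u)h(V+G_1)+u\,h(V+G_1+X)\bigr]-\frac{u\omega}{n}\Exp|X|^2\\
\le\max_{t,p\ge0}\bigl[u\log(1+(1+p)t)-(1+u)\log(1+t)-u\omega p\bigr].
\end{multline}
If $z>0$, $s\ge s_0(z)$ and
\begin{equation}\label{eq:uw}
u=\frac{1+s}{sz},\qquad\omega=\frac1{(1+s)(1+z)},
\end{equation}
then the right side equals
\begin{equation}\label{eq:value}
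u\log(1+s)-\log(1+1/z)-u\omega s(1+z),
\end{equation}
and this is zero when $s=s_0(z)$.
\end{lem}

The functional is that of \cite{CNNW}. The difference is that the power of $X$ is priced instead of constrained, which avoids the counterexamples of \cite{Liu}.

\section{Numerical results}\label{sec:num}
We take the values $P_1=P_2=6$ and $b^2=0.3$ used in \cite{WVA}, with $a=0$. Condition \eqref{eq:cond2} gives the whole region for $C\ge0.63$ bit. For comparison, the message that is shared in \eqref{eq:full} has rate up to $1.97$ bits. At $R_1=1$ bit the largest achievable $R_2$ is as follows.
\begin{center}
\begin{tabular}{c|ccc}
$C$ (bits) & $0.63$ & $1$ & $\infty$\\\hline
$R_2$ (bits) & $1.331$ & $1.382$ & $1.412$
\end{tabular}
\end{center}
The non-cooperative region $\RR(0)$ gives about $1.07$ bits at this $R_1$. Since $s_0(3)<3.1$, raising $P_2$ to $8.7$ or more makes Theorem~\ref{thm:allC} apply, and the region is then exact for every $C$.

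\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:inner}}\label{sec:pinner}
\emph{Code generation:} Let $Q_0,Q_p,Q_c,Q_w$ be independent centered Gaussians of variances $1,A,B,L$. Layers of zero power are omitted. Set
\[
X_1=\sqrt{P_1-A-B}\,Q_0+Q_p+Q_c,\qquad X_2=\sqrt{P_2-L}\,Q_0+Q_w .
\]
Split $W_2$ into $T$, of rate $R_0\le C$, and a part of rate $R_w$. Split $W_1$ into parts of rates $R_p$ and $R_c$. The index $T$ selects a codeword $Q_0^n$. Its contribution to $Y_1$ is
$\Theta=(\sqrt{P_1-A-B}+a\sqrt{P_2-L})Q_0$, which both encoders know. With $g_p=g_c=1$ and $g_w=a$, put
\[
U_j=Q_j+\alpha_j\Theta,\qquad\alpha_j=\frac{g_j\Var(Q_j)}{1+A+B+a^2L},\qquad j\in\{p,c,w\}.
\]
For each $j$ generate an independent codebook for $U_j$ with $e^{nR_j}$ bins, each of rate slightly above $I(U_j;Q_0)$.

\emph{Encoding:} Each layer selects from its message bin a word jointly typical with $Q_0^n$, and sends $U_j^n-\alpha_j\Theta^n$.

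\emph{Decoding:} Receiver 2 decodes $Q_0$, then $U_c$, then $U_w$. Since it knows $Q_0^n$ in the last two steps, the packing lemma \cite{EK} allows any rates below
\begin{align*}
R_0&=I(Q_0;Y_2)=\tfrac12\log\tfrac{\sigma(A+B,L)}{1+b^2(A+B)+L},\\
R_c&=I(U_c;Y_2|Q_0)=\gamma\bigl(\tfrac{b^2B}{1+b^2A+L}\bigr),\qquad
R_w=I(U_w;Y_2|Q_0,U_c)=\gamma\bigl(\tfrac{L}{1+b^2A}\bigr).
\end{align*}
Receiver 1 jointly decodes $U_p,U_c$, and also $U_w$ if $a\ne0$. The differences $U_j-\alpha_jY_1$ are jointly independent of $(Y_1,Q_0)$. As in multiuser dirty paper coding \cite{KSS}, the decoding constraints are therefore those of the multiple access channel without state: $\sum_{j\in I}R_j<\gamma(\sum_{j\in I}g_j^2\Var Q_j)$ for every nonempty set $I$ of decoded layers.

To check them, take $R_p=\gamma(A)$ and $\theta=(1+A)/(1+b^2A)$. Then $(R_p,R_w,R_c)$ is a vertex of the multiple access region with powers $(A,\theta L,b^2\theta B)$. We have $b^2\theta\le1$, and $\theta\le a^2$ if $a\neq0$, by \eqref{eq:standing}. So the constraints hold for all smaller rates, and \eqref{eq:region} follows. \hfill$\blacksquare$

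\subsection{Two lemmas for the converses}
\begin{lem}\label{lem:code}
If $(R_1,R_2)\in\CC(C)$, there are $K\in[0,P_1]$, $L\in[0,P_2]$ and $N_0,N_1,N_2$ such that
\begin{gather}
2R_1\le\log\frac{N_0}{b^2},\qquad
2R_2\le\log\frac{N_2}{N_1}+\min\Bigl\{2C,\log\frac{\sigma(K,L)}{N_2}\Bigr\},\label{eq:rates}\\
b^2\le N_0,\qquad N_0+\Delta\le N_1\le\min\{N_0/b^2,\,1+b^2K\},\qquad N_1\le N_2\le1+b^2K+L.\label{eq:powers}
\end{gather}
Moreover, for all $z>0$ and $s\ge s_0(z)$, with $u,\omega$ as in \eqref{eq:uw},
\begin{equation}\label{eq:linear}
u\log\frac{N_2}{N_1}-\log\frac{N_1}{N_0}-\frac{u\omega L}{\Delta}
\le u\log(1+s)-\log(1+1/z)-u\omega s(1+z).
\end{equation}
\end{lem}

\begin{IEEEproof}
Take a code of length $n$ and put $V=b(X_1^n+Z_1^n)$. Jointly with the messages, $V+G_\Delta+X_2^n$ has the law of $Y_2^n$. Given $T$, the vectors $V$ and $X_2^n$ are independent. Define
\[
N_0=N(V|T),\qquad N_1=N(V+G_\Delta|T),\qquad N_2=N(Y_2^n|T),
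\]
and $nK=\Exp|X_1^n-\Exp[X_1^n|T]|^2$, $nL=\Exp|X_2^n-\Exp[X_2^n|T]|^2$.

By Fano's inequality, up to $o(n)$,
\begin{align*}
nR_1&\le I(W_1;Y_1^n|W_2)=\tfrac n2\log(N_0/b^2),\\
nR_2&\le I(W_2;Y_2^n|T)+I(T;Y_2^n)=\tfrac n2\log(N_2/N_1)+I(T;Y_2^n).
\end{align*}
The conditional means of the inputs have powers at most $P_1-K$ and $P_2-L$, so $\Exp|Y_2^n|^2\le n\sigma(K,L)$ by the Cauchy--Schwarz inequality. Together with $H(T)\le nC$ this gives \eqref{eq:rates}.

In \eqref{eq:powers}, the bound $N_1\le N_0/b^2$ is the inequality $I(G_\Delta;V+G_\Delta|T)\le I(G_\Delta;V+G_\Delta|X_1^n,T)$. The others follow from (F1), from the Gaussian maximum entropy bound, and from the fact that an independent summand cannot decrease entropy.

For \eqref{eq:linear}, apply Lemma~\ref{lem:ineq} to $V/\sqrt\Delta$ and $(X_2^n-\Exp[X_2^n|T])/\sqrt\Delta$ given each value of $T$, and average. The five parameters lie in a compact set, so a subsequential limit removes the $o(n)$ terms.
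\end{IEEEproof}

For these parameters, define $s,z,A,A_1$ by
\begin{equation}\label{eq:defs}
\frac{N_2}{N_1}=1+s,\qquad\frac{N_1}{N_0}=1+\frac1z,\qquad\Delta z=b^2(1+A),\qquad N_1=1+b^2A_1 .
\end{equation}
Then $s\ge0$ and $\Delta(1+z)=1+b^2A$. The bound $N_1\le N_0/b^2$ gives $A\ge0$. The bound $N_1\ge N_0+\Delta$ gives $N_0\ge\Delta z$, and so $N_1\ge1+b^2A$. Hence
\[
0\le A\le A_1\le K\le P_1 .
\]

For $A'\in[A,A_1]$ define $L'$ and $K'$ by
\begin{equation}\label{eq:primes}
L'=s(1+b^2A'),\qquad 1+b^2K'+L'=N_2 .
\end{equation}

\begin{lem}\label{lem:exchange}
If some $A'\in[A,A_1]$ gives $K'\le P_1$, $L'\le P_2$ and $\sigma(K',L')\ge\sigma(K,L)$, then $(R_1,R_2)\in\RR(C)$. This is the case when $s(1+b^2A)\le L$. If instead $s(1+b^2A)>L$, then $0<s<s_0(z)$.
\end{lem}

\begin{IEEEproof}
We have $K'-A'=(1+s)(A_1-A')\ge0$. Use the powers $(A',K'-A',L')$ in \eqref{eq:region}. The bound on $R_1$ becomes
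\[
\frac12\log\frac{N_1(1+A')}{1+b^2A'}\ge\frac12\log\frac{N_1(1+A)}{1+b^2A}=\frac12\log\frac{N_0}{b^2}.
\]
The bound on $R_2$ becomes $\gamma(s)+\min\{C,\frac12\log(\sigma(K',L')/N_2)\}$. The first claim now follows from \eqref{eq:rates}.

If $s(1+b^2A)\le L$, take the largest $A'\in[A,A_1]$ with $L'\le L$. Either $A'=A_1$ and $K'=A_1\le K$, or $L'=L$ and $K'\le K$ by \eqref{eq:powers}. Since $\sigma$ decreases in both arguments, the second claim follows.

If $s\ge s_0(z)$, then \eqref{eq:linear} with this $s$ and $z$ reduces to $L\ge\Delta s(1+z)=s(1+b^2A)$. This proves the third claim.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:allC}}\label{sec:pallC}
By Lemma~\ref{lem:exchange} we may assume $s(1+b^2A)>L$. Put $\bar s=P_2/(1+b^2P_1)$. Since $A\le P_1$ and $s_0$ is increasing, \eqref{eq:cond} gives $s<s_0(z)\le\bar s$.

Take $A'=A$ in \eqref{eq:primes}, and let
\[
\eta=L'-L>0,\qquad q_1=b^2(P_1-K),\qquad q_2=P_2-L .
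\]
Since $N_2\le1+b^2K+L$, we have $b^2(P_1-K')\ge q_1+\eta$. Since $s<\bar s$ and $\bar s\ge1$,
\[
q_2-\eta=P_2-L'\ge\bar s\,b^2(P_1-A)\ge q_1 .
\]
Thus $K'\le P_1$, $L'\le P_2$, and
\[
b^2(P_1-K')(P_2-L')\ge(q_1+\eta)(q_2-\eta)=q_1q_2+\eta(q_2-\eta-q_1)\ge q_1q_2 .
\]
So $\sigma(K',L')\ge\sigma(K,L)$, and Lemma~\ref{lem:exchange} applies. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:enough}}\label{sec:penough}
This proof does not use \eqref{eq:linear}. Write $N_0=b^2(1+A_0)$. By \eqref{eq:powers}, $0\le A_0\le K$ and $N_1\ge1+b^2A_0$. Let $q_1,q_2$ be as above and $q=b^2(P_1-A_0)\ge q_1$. Put
\[
\Lambda(x,y)=\min\bigl\{e^{2C}(\Sigma-x-y),\ \Sigma+2\sqrt{xy}\bigr\}.
\]
Then \eqref{eq:rates} and \eqref{eq:powers} give
\[
R_1\le\gamma(A_0),\qquad R_2\le\frac12\log\frac{\Lambda(q_1,q_2)}{1+b^2A_0}.
\]
The hypothesis on $R_1$ implies $q\le\bar q$. The powers $(A_0,0,P_2-q')$ in \eqref{eq:region} give the same two bounds with $\Lambda(q,q')$ in place of $\Lambda(q_1,q_2)$. It suffices to find $q'\in[0,P_2]$ with $\Lambda(q,q')\ge\Lambda(q_1,q_2)$.

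If $q_1+q_2\ge2q$, take $q'=q_1+q_2-q\in[q,q_2]$. The sum of the arguments is unchanged, and $qq'-q_1q_2=(q-q_1)(q_2-q)\ge0$.

If $q_1+q_2<2q$, take $q'=q\le P_2$. The inequality $2q\le\Sigma\tanh C$ gives $e^{2C}(\Sigma-2q)\ge\Sigma+2q$. Hence $\Lambda(q,q)=\Sigma+2q\ge\Sigma+2\sqrt{q_1q_2}$.

Finally, \eqref{eq:cond2} is equivalent to $b^2P_1\le\bar q$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:pgap}
Let $x=L/(1+b^2A)$. If $s\le x$, Lemma~\ref{lem:exchange} allows $\delta=0$. Otherwise $x<s<s_0(z)<s_*$, and we put $\delta=\gamma(s)-\gamma(x)$.

Define $K''$ by $1+b^2K''+L=N_2$. Then $K''\le K$, and $K''\ge A$ because $N_2\ge(1+s)(1+b^2A)$. With the powers $(A,K''-A,L)$, the first bound in \eqref{eq:region} equals $\frac12\log(N_0/b^2)+\delta$. The second is at least $R_2-\delta$, by \eqref{eq:rates}. It remains to bound $\delta$.

The ratio $\log(1+s_0(z'))/\log(1+1/z')$ is continuous in $z'$ and tends to $0$ as $z'\to0$. At $z'=z$ it exceeds $\log(1+s)/\log(1+1/z)$. So there are $z_1\in(0,z)$ and $\epsilon\in(0,1)$ such that, with $s_1=s_0(z_1)$,
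\[
\log(1+s)=\epsilon\log(1+s_1),\qquad\log(1+1/z)=\epsilon\log(1+1/z_1).
\]
Apply \eqref{eq:linear} at $(s_1,z_1)$, where its right side vanishes. This gives $L\ge\epsilon\Delta s_1(1+z_1)$. Concavity of $\tau\mapsto1-e^{-\tau}$ gives $1/(1+z)\ge\epsilon/(1+z_1)$. Therefore $x\ge\epsilon^2s_1$.

The maximum of $\gamma(y)/\sqrt y$ is attained at $y=s_*$ and equals $c_*=\sqrt{s_*}/(1+s_*)$. Thus $\gamma(s)=\epsilon\gamma(s_1)\le c_*\sqrt x$. The function $c_*\sqrt x-\gamma(x)$ vanishes at $0$ and $s_*$, and its only stationary point between them is $1/s_*$. Hence
\[
\delta\le\frac1{1+s_*}-\gamma(1/s_*)=0.0896\ldots<0.09 .
\]
The claim on $\mu R_1+R_2$ follows because $(\mu-1)\delta\ge0$. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:ineq}}\label{sec:pineq}
We add Gaussian noise of variance $r$ to $X$. We show that the largest excess of the left side of \eqref{eq:ineq} over the right side cannot decrease with $r$, and that there is no excess at a certain finite $r$.

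Fix $n$ and $u$, and write $\beta=1+u$. For $r\ge0$ let $d=1+r$, $V_\tau=V+G_\tau$ and $S=V_d+X$. Define
\begin{align*}
F_r(V,X)&=\tfrac2n\bigl[h(V)-\beta h(V_1)+u\,h(S)\bigr],&
\Phi(r,\omega)&=\sup_{V,X}\bigl[F_r(V,X)-\tfrac{u\omega}n\Exp|X|^2\bigr],\\
f(t,p)&=u\log(1+(d+p)t)-\beta\log(1+t)-u\omega p,&
\Gamma(r,\omega)&=\max_{t,p\ge0}f(t,p).
\end{align*}
We must show $\Phi(0,\omega)\le\Gamma(0,\omega)$. Since $h(V)\le h(V_1)$ and $h(S)-h(V_1)=I(S-V_1;S)$,
\begin{equation}\label{eq:apriori}
F_r(V,X)\le u\log\bigl(d+\Exp|X|^2/n\bigr).
\end{equation}
So $\Phi$ is finite. Both $\Phi$ and $\Gamma$ are convex and nonincreasing in $\omega$, and both are $u$-Lipschitz in $r$, the former by (F3).

Let $t_0=\max\{0,(ur-1)/d\}$ and $t_0'=\min\{0,(ur-1)/d\}$, and define
\begin{equation}\label{eq:mpi}
m(t)=\frac{t(u-t)}{u(1+t)},\qquad
\pi(t)=\frac{t(dt+1-ur)}{u(1+t)}=\frac{d(t-t_0)(t-t_0')}{u(1+t)} .
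\end{equation}
For $t>0$ we have $\pi(t)=1-(d+1/t)m(t)$. Also $\pi$ is strictly increasing on $[t_0,\infty)$.

\begin{lem}\label{lem:measure}
For each $r\ge0$ and $\omega>0$ there is a probability measure $\nu$ on $[t_0,\infty)$, with finite second moment, such that $y=\int m\,\mathrm d\nu$ and $\ell=\omega^{-1}\int\pi\,\mathrm d\nu$ satisfy
\begin{gather}
y\le\omega,\qquad\int(m-\omega)\pi\,\mathrm d\nu\ge0,\label{eq:moments}\\
\Phi(r+\epsilon,\omega')\ge\Phi(r,\omega)+uy\epsilon-u\ell(\omega'-\omega)-\kappa\epsilon^2\label{eq:subgrad}
\end{gather}
for all $\epsilon\ge0$ and $\omega'>0$. Here $\kappa$ depends only on $n$ and $u$.
\end{lem}

\begin{IEEEproof}
\emph{Step 1: a maximizer.} Subtract $\lambda\Exp|V|^2/n$ from the objective, where $\lambda\in(0,1]$, and call the new supremum $\Phi_\lambda$. By \eqref{eq:apriori}, maximizing sequences have bounded second moments. The term $h(V)-\lambda\Exp|V|^2/2$ is a constant minus a relative entropy, so it is weakly upper semicontinuous. So is $-\Exp|X|^2$. With (F4), a maximizer $(V,X)$ exists. Both vectors are centered, since centering would otherwise improve the objective.

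\emph{Step 2: first variations.} Let
\[
\Psi(v)=-\beta\Exp\log p_{V_1}(v+G_1)+u\Exp\log p_S(v+G_d+X)+\tfrac\lambda2|v|^2 .
\]
By (F3), $\Psi$ is $C^1$ and its gradient grows at most linearly. If $V$ is replaced by $V'$, the objective changes by $2/n$ times
\begin{equation}\label{eq:change}
\bigl[h(V')-\Exp\Psi(V')\bigr]-\bigl[h(V)-\Exp\Psi(V)\bigr]+\beta D(V_1'\|V_1)-uD(S'\|S).
\end{equation}
The last two terms have a nonnegative sum by data processing. So $V$ maximizes $h(V')-\Exp\Psi(V')$. Testing with densities proportional to $e^{-\Psi}$ on large balls shows that $e^{-\Psi}$ is integrable and that the maximum is $\log\int e^{-\Psi}$. Hence $p_V\propto e^{-\Psi}$.

Thus $V$ has a positive density, and its score $\rho=\nabla\Psi$ is square integrable. Let $\xi$ be the score of $S$, evaluated at $S$. Integration by parts gives $\Exp[\rho(V)\cdot V]=\Exp[\xi\cdot S]=n$ and $\xi=\Exp[\rho(V)|S]$. The score of $V_1$ equals $\Exp[\rho(V)|V_1]=\Exp[G_1|V_1]$.

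Put $y_\lambda=\Exp|\xi|^2/n$ and $\ell_\lambda=\Exp|X|^2/n$. Adding a small independent Gaussian to $X$, and scaling $X$, give respectively
\begin{equation}\label{eq:Xvar}
y_\lambda\le\omega,\qquad\Exp[\xi\cdot X]=\omega\Exp|X|^2 .
\end{equation}
For the second identity, use $h(S+\epsilon X)=-\Exp\log p_S(S+\epsilon X)-D(S+\epsilon X\|S)$ and $D(S+\epsilon X\|S)\le\epsilon^2\Exp|X|^2/(2d)$.

\emph{Step 3: an operator.} On the centered functions in $L^2(V)$ let $\Pi\phi=\Exp[\Exp[\phi(V)|V_1]\,|\,V]$. It is self-adjoint, with $0\le\Pi\le1$. It is injective because Gaussian convolution is injective. It has no eigenvalue $1$ because $(V,V_1)$ has a positive joint density. So $\HH=\Pi^{-1}-1$ is a nonnegative self-adjoint operator with trivial kernel. Operators act on vector-valued functions coordinatewise.

Write $v$ for the identity function and $k=\Exp[\xi|V]$. Since $\Exp[V+\rho(V)|V_1]=V_1$, we have $\Pi(v+\rho)=v$. Differentiating $\Psi$ gives $\rho=\beta\Pi\rho-uk+\lambda v$. Therefore
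\begin{equation}\label{eq:EL}
\rho=\HH v,\qquad k=m_\lambda(\HH)v,\qquad\text{where } m_\lambda=m+\lambda/u .
\end{equation}

We next claim that every centered $\psi\in L^2(V_d)$, with $\psi_\tau=\Exp[\psi|V_\tau]$, satisfies
\begin{equation}\label{eq:convex}
\|\psi\|^2\ge\ip{\psi_0}{(1+d\HH)\psi_0}
\end{equation}
in the sense of quadratic forms. Given $V$, expand $\psi(V+G_d)$ in Hermite polynomials of $G_d$. This shows that $\|\psi_\tau\|^2=\sum_{j\ge0}e_j(\tau/d)^j$ with $e_j\ge0$, which is convex on $[0,d]$. Hence $\|\psi\|^2\ge d\|\psi_1\|^2-r\|\psi_0\|^2$. For every $\phi$,
\[
2\ip\phi{\psi_0}-\ip\phi{\Pi\phi}=2\ip{\Exp[\phi|V_1]}{\psi_1}-\|\Exp[\phi|V_1]\|^2\le\|\psi_1\|^2 .
\]
Taking the supremum gives $\|\psi_1\|^2\ge\ip{\psi_0}{(1+\HH)\psi_0}$, and \eqref{eq:convex} follows.

\emph{Step 4: the second variation.} In \eqref{eq:change} take $p_{V'}=p_V(1+\epsilon\phi)$, with $\phi$ bounded and centered. The two brackets differ by $-D(V'\|V)$. The terms of order $\epsilon^2$ give
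\[
\|\phi\|^2-\beta\ip\phi{\Pi\phi}+u\|\Exp[\phi|S]\|^2\ge0 .
\]
Let $\psi=\Exp[\phi|V_d]$. Then $\|\Exp[\phi|S]\|\le\|\psi\|$. By the Cauchy--Schwarz inequality and \eqref{eq:convex},
\[
\|\psi\|^2=\ip\phi{\psi_0}\le\ip\phi{(1+d\HH)^{-1}\phi}^{1/2}\,\|\psi\| .
\]
It follows that the function
\[
1-\frac\beta{1+t}+\frac u{1+dt}=\frac{u\,\pi(t)}{1+dt}
\]
is nonnegative on the spectrum of $\HH$. So $\HH$ has no spectrum in $(0,t_0)$.

\emph{Step 5: the measure.} Define $\nu_\lambda$ on $(0,\infty)$ by $n\int\varphi\,\mathrm d\nu_\lambda=\ip v{\HH\varphi(\HH)v}$. It has mass $\ip v\rho/n=1$ and is carried by $[t_0,\infty)$. Also $\int t^{-1}\mathrm d\nu_\lambda=\Exp|V|^2/n$. Let $\pi_\lambda=1-(d+1/t)m_\lambda$. We have
\[
\Exp|\xi|^2=\ip k\rho,\qquad n=\Exp[\xi\cdot S]=\ip kv+d\Exp|\xi|^2+\omega\Exp|X|^2,
\]
by (F3) and \eqref{eq:Xvar}. By \eqref{eq:EL}, these say that
\[
y_\lambda=\int m_\lambda\,\mathrm d\nu_\lambda,\qquad\omega\ell_\lambda=\int\pi_\lambda\,\mathrm d\nu_\lambda .
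\]

Now project the score onto the two independent summands, as in proofs of Fisher information inequalities \cite{JB}. Centered functions of $V_d$ are orthogonal to centered functions of $X$. Hence, by \eqref{eq:convex} and \eqref{eq:Xvar},
\[
\Exp|\xi|^2\ge\|\Exp[\xi|V_d]\|^2+\|\Exp[\xi|X]\|^2\ge\ip k{(1+d\HH)k}+\omega^2\Exp|X|^2 .
\]
The right side is $n\int[m_\lambda(1-\pi_\lambda)+\omega\pi_\lambda]\,\mathrm d\nu_\lambda$. Thus $\nu_\lambda$ has finite second moment and
\[
\int(m_\lambda-\omega)\pi_\lambda\,\mathrm d\nu_\lambda\ge0 .
\]

\emph{Step 6: the limit $\lambda\to0$.} We have $\Phi_\lambda\uparrow\Phi$ and $\Phi\ge\Phi_\lambda+\lambda\Exp|V|^2/n$. So $\lambda\int t^{-1}\mathrm d\nu_\lambda\to0$. By \eqref{eq:apriori}, $\ell_\lambda$ stays bounded. Since $y_\lambda\ge0$ and $um(t)\le\beta-t$, we have $\int t\,\mathrm d\nu_\lambda\le\beta+1$. Each of the differences
\[
m_\lambda-m,\qquad\pi_\lambda-\pi,\qquad(m_\lambda-\omega)\pi_\lambda-(m-\omega)\pi
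\]
is $O(\lambda(1+t+1/t))$, so its integral tends to zero.

Now $(m-\omega)\pi\le c-c't^2$ for some $c,c'>0$. Hence the second moments of $\nu_\lambda$ are bounded. Let $\nu$ be a weak limit point. The integrals of $m$ and $\pi$ converge by uniform integrability, and Fatou's lemma gives \eqref{eq:moments}. Finally, use the maximizer $(V,X)$ as a competitor at $(r+\epsilon,\omega')$. By (F3),
\[
\Phi(r+\epsilon,\omega')\ge\Phi_\lambda+uy_\lambda\epsilon-u\ell_\lambda(\omega'-\omega)-\kappa\epsilon^2,
\]
and \eqref{eq:subgrad} follows in the limit.
\end{IEEEproof}

\medskip
\emph{The Gaussian problem.} The function $m$ is strictly concave, with its maximum at $t_c=\sqrt\beta-1$. For $\omega<m(t_c)$ the equation $m=\omega$ has roots $0<t_-<t_c<t_1<u$, and
\begin{equation}\label{eq:roots}
m(t)-\omega=\frac{(t-t_-)(t_1-t)}{u(1+t)},\qquad(1+t_-)(1+t_1)=\beta .
\end{equation}
For fixed $t>0$ the best $p$ is $(1/\omega-d-1/t)^+$, and
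\[
\partial_t\max_pf(t,p)=\frac u{t^2}\Bigl(m(t)-\min\Bigl\{\omega,\frac t{1+dt}\Bigr\}\Bigr).
\]
So $\max_pf(t,p)$ increases on $(0,t_0)\cup(t_-,t_1)$ and decreases elsewhere. The second interval is absent if $\omega\ge m(t_c)$.

Let $\hat\omega=m(\max\{t_0,t_c\})$, which is positive because $t_0<u$. Put $\Gamma_0(r)=f(t_0,0)$. For $\omega<\hat\omega$ put $p_1=\pi(t_1)/\omega>0$ and $\Gamma_1(r,\omega)=f(t_1,p_1)$. These functions are $C^1$, with
\begin{equation}\label{eq:derivs}
\partial_r\Gamma_0=u\,m(t_0),\qquad\partial_r\Gamma_1=u\omega,\qquad\partial_\omega\Gamma_1=-up_1 .
\end{equation}
We have $\Gamma=\max\{\Gamma_0,\Gamma_1\}$ for $\omega<\hat\omega$, and $\Gamma=\Gamma_0$ otherwise. Hence there is $\omega_*=\omega_*(r)$ with $\Gamma=\Gamma_1$ for $\omega<\omega_*$ and $\Gamma=\Gamma_0$ for $\omega\ge\omega_*$.

Let $r_c=1/(\sqrt\beta-1)$, the value of $r$ at which $t_0=t_c$.
\begin{itemize}
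\item If $r<r_c$, then $\Gamma_1>\Gamma_0$ for $\omega$ just above $m(t_0)$, and $\Gamma_1<\Gamma_0$ for $\omega$ just below $m(t_c)$. So $m(t_0)<\omega_*<\hat\omega$. At $\omega_*$ we have $t_0<t_-$ and $\Gamma_0=\Gamma_1$.
\item If $r=r_c$, then $\omega_*=\hat\omega$, and $p_1\to0$ as $\omega\uparrow\omega_*$.
\end{itemize}

\begin{lem}\label{lem:compare}
Let $\omega<\hat\omega$ and let $y,\ell$ be as in Lemma~\ref{lem:measure}. Then $\ell\le p_1$. If $t_0<t_-$, then also
\begin{equation}\label{eq:key}
y-m(t_0)\ge\frac{\omega-m(t_0)}{p_1}\,\ell .
\end{equation}
\end{lem}

\begin{IEEEproof}
Suppose first that $t_0\ge t_-$. The function $(m-\omega)(\pi-\pi(t_1))$ is nonpositive on $[t_0,\infty)$, and its integral is nonnegative by \eqref{eq:moments}. So $\nu$ is carried by $\{t_-,t_1\}\cap[t_0,\infty)$, and $\omega\ell\le\pi(t_1)=\omega p_1$.

Now let $t_0<t_-$, and put
\[
\chi(t)=\frac{(t-t_0)(t_1-t)}{1+t},\qquad\zeta(t)=\frac{(t-t_-)(t-t_0')}{1+t}.
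\]
By \eqref{eq:mpi} and \eqref{eq:roots}, $(m-\omega)\pi=d\chi\zeta/u^2$. The function $\zeta$ is nonpositive on $[t_0,t_-]$ and increasing on $[t_-,\infty)$. Thus $\chi(t)\zeta(t)\le\chi(t)\zeta(t_1)$ for all $t\ge t_0$. Since $\zeta(t_1)>0$, \eqref{eq:moments} gives $\int\chi\,\mathrm d\nu\ge0$.

We have $\chi=c_1(m-m(t_0))-c_2\pi$, where
\[
c_1=\frac{u(1+dt_0-rt_-)}{1+t_-},\qquad c_2=\frac{u(t_--t_0)}{1+t_-}.
\]
To check this, multiply by $1+t$. Both sides are then quadratics with the same leading coefficient, which agree at $t_0$ and at $-1$. Also $c_1>0$, since $1+dt_0\ge\max\{1,ur\}$ and $t_-<u$. Evaluating at $t_1$ gives $c_1(\omega-m(t_0))=c_2\omega p_1$. Hence $\int\chi\,\mathrm d\nu\ge0$ is exactly \eqref{eq:key}. Since $y\le\omega$ and $\omega>m(t_0)$, it implies $\ell\le p_1$.
\end{IEEEproof}

\medskip
\emph{Comparison.} Let $M(r)=\sup_\omega[\Phi(r,\omega)-\Gamma(r,\omega)]$. By \eqref{eq:subgrad}, $-u\ell$ is a subgradient of $\Phi(r,\cdot)$. By Lemma~\ref{lem:compare} and \eqref{eq:derivs}, $\Phi-\Gamma$ is therefore nondecreasing in $\omega$ on $(0,\omega_*]$. It is nonincreasing on $[\omega_*,\infty)$, where $\Gamma$ is constant. So the supremum is attained at $\omega_*$, and $M$ is finite and Lipschitz.

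Let $r<r_c$, and put $c=(\omega_*-m(t_0))/p_1$. Move from $(r,\omega_*)$ to $(r+\epsilon,\omega_*+c\epsilon)$. By \eqref{eq:derivs}, both $\Gamma_0$ and $\Gamma_1$ increase by $u\,m(t_0)\epsilon+o(\epsilon)$, and hence so does $\Gamma$. By \eqref{eq:subgrad} and \eqref{eq:key}, $\Phi$ increases by at least
\[
u(y-c\ell)\epsilon-\kappa\epsilon^2\ge u\,m(t_0)\epsilon-\kappa\epsilon^2 .
\]
Thus $M(r+\epsilon)\ge M(r)-o(\epsilon)$. Since $M$ is Lipschitz, $M(0)\le M(r_c)$.

Now let $r=r_c$. Then $\ell\le p_1\to0$ as $\omega\uparrow\omega_*$. The convex nonincreasing function $\Phi(r_c,\cdot)$ has left derivative zero at $\omega_*$, so it is constant on $[\omega_*,\infty)$. For $\omega\ge1$ we may take $X=0$, because $h(S)-h(V_d)\le\Exp|X|^2/2$. This case follows from Costa's inequality, as observed in \cite{BLNY}. Indeed, define $t\ge0$ by $N(V_d)=(1+dt)N(V)$. Then (F2) gives $N(V_1)\ge(1+t)N(V)$, so $F_r(V,0)\le f(t,0)\le\Gamma_0$. Hence $M(r_c)\le0$, which proves \eqref{eq:ineq}.

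\emph{Evaluation.} Take $r=0$, so that $t_0=0$ and $\Gamma_0=0$. Take $u,\omega$ from \eqref{eq:uw}. At $t=1/z$ we have $m(t)=\omega$, and the best $p$ is $s(1+z)$. The value of $f$ there is \eqref{eq:value}, which equals
\[
\frac1z\Bigl[\Bigl(1+\frac1s\Bigr)\log(1+s)-1-z\log\Bigl(1+\frac1z\Bigr)\Bigr].
\]
This is nonnegative for $s\ge s_0(z)$ and zero for $s=s_0(z)$. At the smaller root of $m=\omega$, or at a double root, $\max_pf$ is negative. So $1/z=t_1$, and \eqref{eq:value} equals $\Gamma_1=\Gamma$. \hfill$\blacksquare$

\section{Conclusions and Future Work}\label{sec:conclude}
For the channels satisfying \eqref{eq:standing}, the problem of lossy message knowledge posed in \cite{WVA} has the answer \eqref{eq:region} under either \eqref{eq:cond} or \eqref{eq:cond2}. In these cases no function of $W_2$ is more useful to transmitter~1 than a plain part of that message, and Gaussian codebooks with constant powers are optimal. For all other powers we have the exact sum capacity and the region to within $0.13$ bit.

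Two cases are not settled here.
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item When both \eqref{eq:cond} and \eqref{eq:cond2} fail, we do not know the whole region exactly. At $C=0$ this range contains the question of whether the time-varying scheme of \cite{Noiseberg} is optimal.
\item When $0<a^2<(1+P_1)/(1+b^2P_1)$, our converses remain valid, since they never use the value of $a$. However, receiver~1 may then be unable to remove the part of $X_2$ that transmitter~1 does not know.
\end{enumerate}

\end{document}
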